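# The Dirichlet problem for higher order elliptic systems with rough self-adjoint coefficients: well-posedness for $p>2$ and failure at $p=2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider elliptic systems of order $2m$ with bounded measurable, self-adjoint, $t$-independent coefficients above a Lipschitz graph in $\mathbb R^{n+1}$. We prove that the $L^p$ Dirichlet problem is well posed for $2<p<2n/(n-2)$, and for $2<p<\infty$ if $n\le2$. We also prove that, for every $m\ge2$, it can fail at $p=2$, even for a scalar equation in the half-space whose coefficients take two values. The two-sided Rellich inequality of the second order theory is therefore false in higher order.

## 1. Introduction

Let $\Omega=\{(x,t)\in\mathbb R^n\times\mathbb R:\ t>\varphi(x)\}$, where $\|\nabla\varphi\|_\infty\le M$. We study weak solutions $u:\Omega\to\mathbb C^N$ of
$$Lu=(-1)^m\sum_{|\alpha|=|\beta|=m}\partial^\alpha\big(A_{\alpha\beta}(x)\,\partial^\beta u\big)=0 .$$
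The matrix $A$ is measurable, does not depend on $t$, and satisfies
$$A=A^*,\qquad |A|\le\Lambda,\qquad \int\langle A\nabla^m\phi,\nabla^m\phi\rangle\ge\lambda\int|\nabla^m\phi|^2\quad(\phi\in C_c^\infty(\mathbb R^{n+1})).\tag{1.1}$$

Put $\delta(x,t)=t-\varphi(x)$ and $W(x,s)=\{(y,t):|y-x|<s<\delta(y,t)<2s\}$. Define
$$\widetilde NG(x)=\sup_{s>0}\big(\operatorname{avg}_{W(x,s)}|G|^2\big)^{1/2},\qquad \operatorname{Tr}\Phi(x)=\nabla^{m-1}\Phi(x,\varphi(x)).$$
Let $WA^p$ be the closure in $L^p(\mathbb R^n)$ of $\{\operatorname{Tr}\Phi:\Phi\in C_c^\infty(\mathbb R^{n+1})\}$. Given $f\in WA^p$, the *$L^p$ Dirichlet problem* asks for a solution $u\in H^m_{loc}(\Omega)$ with
$$\widetilde N(\nabla^{m-1}u)\in L^p,\qquad \lim_{s\to0}\operatorname{avg}_{W(x,s)}|\nabla^{m-1}u-f(x)|^2=0\ \text{ for a.e. }x.\tag{1.2}$$
Let $\dot H^m_0$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla^m\cdot\|_2$. For $\Phi\in C_c^\infty(\mathbb R^{n+1})$, let $u_\Phi\in\Phi+\dot H_0^m$ be the Lax–Milgram solution.

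### Previous results

For $m=1$, the $L^2$ problem was solved by Jerison and Kenig [JK] for real symmetric equations, and by Auscher, Axelsson and McIntosh [AAM] for self-adjoint systems.

For $m\ge2$ and *constant* real symmetric coefficients, it was solved in Lipschitz domains by Dahlberg, Kenig and Verchota [DKV] for the bilaplacian, and by Pipher and Verchota [PV, V] in general. For $n\ge3$, Shen [Sh] extended the range to $2-\varepsilon<p<\frac{2n}{n-2}+\varepsilon$. His upper exponent is sharp for $\Delta^m$ when $3\le n\le 2m$.

For $m\ge2$ and rough coefficients, there are results with data of fractional smoothness [MMS, B2], and an $L^2$ result for a different class, the fourth order operators in composition form [BM].

Barton, Hofmann and Mayboroda began the study of the class (1.1) in the half-space. They proved trace theorems [BHM1] and used them to solve the $L^2$ *Neumann* problem, under an ellipticity condition on horizontal slices [BHM2, BHM3]. Barton [B3, B4] extended this to other exponents. The method rests on a one-sided Rellich inequality, which bounds Dirichlet data by Neumann data. As explained in the introduction of [BHM2], the Dirichlet problem was left open because the opposite bound was missing. To my knowledge, well-posedness for the class (1.1) with $m\ge2$ was not known for any $p$, even in the half-space.

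### New results

Put $p_n=2n/(n-2)$ if $n\ge3$, and $p_n=\infty$ if $n\le 2$.

**Theorem 1.** *Assume (1.1) and let $2<p<p_n$. For every $f\in WA^p$, problem (1.2) has a solution, unique up to polynomials of degree at most $m-2$. It satisfies $\|\widetilde N(\nabla^{m-1}u)\|_p\le C\|f\|_p$, with $C=C(p,n,m,N,\lambda,\Lambda,M)$. For $f=\operatorname{Tr}\Phi$ the solution is $u_\Phi$, so*
$$\|\widetilde N(\nabla^{m-1}u_\Phi)\|_p\le C\|\operatorname{Tr}\Phi\|_p\qquad(\Phi\in C_c^\infty(\mathbb R^{n+1})).\tag{1.3}$$

No smallness or continuity is assumed of $A$ or $\nabla\varphi$. For $m\ge2$, a Lipschitz change of variables does not preserve this class of operators, so Theorem 1 does not reduce to the half-space case.

**Theorem 2.** *Let $m\ge2$, $n\ge1$, $N=1$ and $\Omega=\mathbb R^{n+1}_+$. There is a self-adjoint, positive definite $A$, constant on each of $\{x_1>0\}$ and $\{x_1<0\}$, with the following properties.*

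*(a) Estimate (1.3) fails for every $1\le p\le2$. For some $f\in WA^2$, problem (1.2) with $p=2$ has no solution.*

*(b) If $n=1$, there are finite energy solutions $u_R$, $R\ge2$, with $\sup_{t\ge0}\|\nabla^mu_R(\cdot,t)\|_2\le C$, such that*
$$\|\widetilde N(\nabla^m u_R)\|_2^2\qquad\text{and}\qquad\iint t\,|\nabla^m\partial_tu_R|^2\,dx\,dt$$
*are finite and at least $c\log R-C$.*

By (b), the $L^2$ regularity estimate also fails. The example satisfies the hypotheses of [BHM2], so its $L^2$ Neumann problem is well posed. Consequently the Neumann data of $u_R$ are unbounded in $L^2$, and the bound missing in [BHM2] is false.

The coefficients in Theorem 2 are complex. Taking real and imaginary parts gives a real symmetric system with $N=2$. I do not decide the case $p=2$ for a single real equation, nor the endpoint $p=p_n$.

### Method

For a solution with zero Dirichlet data, the Rellich argument controls only the top component of the Neumann data. This controls the Dirichlet problem for data of the form $(0,\dots,0,h)$.

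Section 4 shows that $A$ is close to a constant matrix in the sense of homogenization, outside a Carleson family of cubes. Section 5 uses this to turn bounds on Neumann data into maximal estimates. We apply that result twice. First we apply it to $\partial_tv$, where $v$ has zero data, and deduce bounds on *all* the Neumann data of $v$ in $L^q$, $q<2$. The second application then treats arbitrary data.

The translation argument of Lemma 3.2 is in the spirit of Savaré [Sa]. Section 4 uses the subadditive energies of Dal Maso–Modica and Armstrong–Smart [DM, AS], the div–curl argument of Murat–Tartar [MT], the compactness method of Avellaneda–Lin [AL], and an adapted distance as in [DKPV]. Coefficients with one jump were used for nonsymmetric second order counterexamples in [KKPT].

## 2. Notation and standard facts

In Sections 2–7, constants depend only on $n,m,N,\lambda,\Lambda,M$ and the exponents involved. Put $E(u,\phi)=\int_\Omega\langle A\nabla^mu,\nabla^m\phi\rangle$. For a cube $Q\subset\mathbb R^n$ of side $\ell(Q)$, put
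$$T(Q)=\{x\in Q,\ 0<\delta<\ell(Q)\},\qquad [G]_{Q,\sigma}=\big(\operatorname{avg}_{T(Q)}|G|^\sigma\big)^{1/\sigma},\qquad [G]_Q=[G]_{Q,2}.$$
A function is *supported in $T(Q)$* if it vanishes on $\Omega\setminus T(Q)$. Fix smooth functions $0\le\zeta_s\le1$ with $\zeta_s=0$ for $\delta\le s$, $\zeta_s=1$ for $\delta\ge2s$, and $|\nabla^j\zeta_s|\lesssim s^{-j}$.

A function $v\in H^m(T(Q))$ has *zero data* if its extension by zero below the graph is in $H^m$. If also $Lv=0$ in $T(Q)$, we call $v$ a *null solution*. A function with zero data that vanishes near the rest of $\partial T(Q)$ is an admissible test function: translate it upward and mollify. Integration along vertical lines gives, for $j<m$,
$$[\nabla^jv]_{Q,\sigma}\le\ell(Q)[\partial_t\nabla^jv]_{Q,\sigma}\quad(\sigma\ge1),\qquad \|\delta^{j-m}\nabla^j\phi\|_2\lesssim\|\nabla^m\phi\|_2,\tag{2.1}$$
when $v$ has zero data and $\phi\in\dot H^m_0$.

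If $Lu=0$ in $2B$, where $B$ is a ball of radius $s$, the Caccioppoli and reverse Hölder inequalities [B1] give, for every $\sigma>0$,
$$\big(\operatorname{avg}_B(s^2|\nabla^mu|^2+|\nabla^{m-1}u|^2)\big)^{1/2}\lesssim\big(\operatorname{avg}_{2B}|\nabla^{m-1}u|^\sigma\big)^{1/\sigma}.\tag{2.2}$$

A family $(\alpha_Q)$ indexed by a dyadic grid is *Carleson* if $\sum_{Q\subset R}\alpha_Q^2|Q|\lesssim|R|$ for every $R$. For numbers $a_Q\ge0$, put $a^*=\sup_Qa_Q1_Q$. The Carleson embedding theorem gives
$$\sum_Q\alpha_Q^2a_Q^q|Q|\lesssim\|a^*\|_q^q,\qquad \Big\|\Big(\sum_Q\alpha_Q^2a_Q^21_Q\Big)^{1/2}\Big\|_q\lesssim\|a^*\|_q\qquad(1<q<\infty).\tag{2.3}$$
The second inequality follows from the first, by Hölder's inequality if $q\le2$, and by duality and the maximal theorem if $q>2$.

Put $\beta(Q)=\min_l\ell(Q)^{-1}(\operatorname{avg}_Q|\varphi-l|^2)^{1/2}$, where $l$ is affine. The minimizer satisfies $|\nabla l|\lesssim1$ and $|\varphi-l|\lesssim\ell(Q)$ on $Q$. By Dorronsoro's theorem [D], $(\beta(kQ))_Q$ is Carleson for each fixed $k\ge1$.

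Fix real, compactly supported, tensor product Daubechies wavelets of class $C^{m+1}$, whose one-dimensional wavelet has at least $2m+1$ vanishing moments [Me]. For a dyadic cube $Q$ with lower corner $x_Q$, write $\psi_Q(x)=\psi((x-x_Q)/\ell(Q))$ and $t_Q=\varphi(x_Q)$. Put $Q^*=KQ$, where $K\ge64$ is fixed so that the wavelets and the scaling function attached to $Q$ are supported in $\frac14Q^*$.

## 3. Two energy estimates

**Lemma 3.1.** *If $v$ is a null solution in $T(2Q)$ and $0<\sigma<1$, then*
$$[\nabla^mv]_Q\lesssim\min\big\{\ell(Q)^{-1}[\nabla^{m-1}v]_{2Q,\sigma},\ [\nabla^{m-1}\partial_tv]_{2Q,\sigma}\big\}.$$

*Proof.* Let $\ell(Q)=1$, and let $Z$ be either term in the minimum. Put $G=\nabla^{m-1}v$ and $h(s)=\|\nabla^mv\|_{L^2(T(sQ))}$. For $1\le s<s'\le2$, take a cutoff $\eta$ equal to $1$ on $T(sQ)$ and supported in $T(s'Q)$.

We have $E(v,\eta^2v)=0$, and the top order terms cancel in $E(\eta v,\eta v)-E(v,\eta^2v)$. So (1.1) and (2.1) give
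$$h(s)^2\lesssim(s'-s)^{-2m}\,h(s')\,\|G\|_{L^2(T(s'Q))}.$$
On $T(s'Q)$, Sobolev's inequality gives $\|G\|_q\lesssim h(s')$ for some $q>2$. Also $\|G\|_1\lesssim\|\partial_tG\|_1$ and $\|\partial_tG\|_2\le h(s')$. For either choice of $Z$, Hölder's inequality therefore gives $\|G\|_2\lesssim h(s')^{1-\vartheta}Z^\vartheta$ with some $\vartheta>0$. Hence $h(s)\le\frac12h(s')+C(s'-s)^{-C}Z$, and the standard iteration yields $h(1)\lesssim Z$. ∎

**Lemma 3.2.** *If $v$ is a null solution in $T(2Q)$ and $0<s<1$, then*
$$\int_{T(Q)\cap\{\delta<s\ell(Q)\}}|\nabla^mv|^2\lesssim s\int_{T(2Q)}|\nabla^mv|^2 .$$

*Proof.* Assume $\ell(Q)=1$, $s<1/4$ and $\|v\|_{H^m(T(2Q))}=1$. Extend $v$ by zero below the graph. Put $v_s(x,t)=v(x,t-s)$ and $z=v-v_s$. Then $z$ has zero data, $\|z\|_{H^m}\le2$ and $\|z\|_{H^{m-1}}\lesssim s$.

Take a real cutoff $\eta$ equal to $1$ on $T(Q)$ and supported in $T(\frac32Q)$. Write $\mathfrak a(g)=\langle A\nabla^mg,\nabla^mg\rangle$. Since $A=A^*$,
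$$\int\eta^2\mathfrak a(z)=2\operatorname{Re}\int\eta^2\langle A\nabla^mv,\nabla^mz\rangle+\int\eta^2\big(\mathfrak a(v_s)-\mathfrak a(v)\big).$$
The first integral on the right equals $E(v,\eta^2z)+O(s)=O(s)$. By $t$-independence, the second equals $\int(\eta^2(x,t+s)-\eta^2(x,t))\,\mathfrak a(v)=O(s)$. Thus
$$\lambda\|\nabla^m(\eta z)\|_2^2\le\int\eta^2\mathfrak a(z)+O(s)=O(s).$$
Finally, $z=v$ where $\delta<s$. ∎

## 4. Homogenization outside a Carleson family

Functions of $x$ are also regarded as $t$-independent functions on $\mathbb R^{n+1}$. The letter $e$ denotes a constant array of the same shape as $\nabla^mu$.

Applying (1.1) to $\chi(x)g(t/k)$ and letting $k\to\infty$ shows that $\int_P\langle A\nabla^m\chi,\nabla^m\chi\rangle\,dx$ is coercive on $H_0^m(P)$ for every cube $P$. Let $\chi_Pe\in H_0^m(P)$ minimize
$$\operatorname{avg}_P\langle A(e+\nabla^m\chi),e+\nabla^m\chi\rangle .$$
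The minimizer is linear in $e$. Put $G_P=A(I+\nabla^m\chi_P)$ and $\bar A_P=\operatorname{avg}_PG_P$. The minimum is $\langle\bar A_Pe,e\rangle$, the matrix $\bar A_P$ is self-adjoint, and $|\bar A_P|+\operatorname{avg}_P|\nabla^m\chi_P|^2\lesssim1$. Integrating first in $t$, the Euler–Lagrange equation gives
$$\int\langle G_Pe,\nabla^m\phi\rangle=0\qquad(\phi\in C_c^\infty(P\times\mathbb R)).\tag{4.1}$$

**Lemma 4.1.** *On any dyadic grid there is a Carleson family $(\gamma_P)$ such that, after rescaling to $\ell(P)=1$:*

1. *$\|\chi_P\|_{H^{m-1}(P)}\lesssim\gamma_P$.*
2. *There is $B_P$ with $\|B_P\|_{H^m(T(P))}\lesssim\gamma_P$ such that $\chi_P-B_P$ has zero data.*
3. *$\big|\int_P(G_P-\bar A_P)\,g\,dx\big|\lesssim\gamma_P\|\nabla g\|_\infty$ for every Lipschitz $g$.*

*Proof.* Define $\chi_j,G_j,\bar A_j$ on $P$ by piecing together the objects attached to the subcubes of generation $j$. Put $\omega_j=\chi_j-\chi_{j+1}$ and
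$$\tau_{P,j}^2=\operatorname{avg}_P\big(|\nabla^m\omega_j|^2+|\bar A_{j+1}-\bar A_j|^2\big),$$
using Hilbert–Schmidt norms.

The function $\chi_1e$ is a competitor in the problem defining $\chi_Pe$. Hence $D=\operatorname{avg}_P\bar A_1-\bar A_P$ satisfies
$$\langle De,e\rangle=\operatorname{avg}_P\langle A\nabla^m\omega_0e,\nabla^m\omega_0e\rangle\ge\lambda\operatorname{avg}_P|\nabla^m\omega_0e|^2 .$$
In particular $D\ge0$. Expanding $|\bar A_1-\bar A_P|^2$, we get
$$\tau_{P,0}^2\le\operatorname{avg}_P|\bar A_1|^2-|\bar A_P|^2+C\operatorname{tr}D .$$
After multiplication by $|P|$, the right side telescopes over the dyadic tree. So $(\tau_{P,0})_P$ is Carleson. Then so is $(\tau_{P,j})_P$, uniformly in $j$, and so is $\gamma_P=\sum_j2^{-j/2}\tau_{P,j}$.

Let $\ell(P)=1$. Both $\chi_j$ and $\omega_j$ lie in $H^m_0$ of each cube of generation $j$. By Poincaré's inequality, $\|\nabla^i\omega_j\|_2\lesssim2^{-j(m-i)}\tau_{P,j}$ for $i\le m$, and $\chi_P=\sum_j\omega_j$ in $H^{m-1}$. This proves (1).

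For (2), put $B_P=\sum_j(1-\zeta_{2^{-j}})\omega_j$. The $j$th term lives in a layer of thickness $2^{1-j}$, so its $H^m(T(P))$ norm is $\lesssim2^{-j/2}\tau_{P,j}$. The partial sums of $\chi_P-B_P=\sum_j\zeta_{2^{-j}}\omega_j$ vanish near the graph and are bounded in $H^m$. Their limit therefore has zero data.

For (3), let $\mathbb E_j$ denote averaging over cubes of generation $j$. Since $\mathbb E_jG_j=\bar A_j$, we have $\|\mathbb E_j(G_P-\bar A_P)\|_2\lesssim\sum_{i<j}\tau_{P,i}$. Now write $g=\mathbb E_0g+\sum_{j\ge1}(\mathbb E_j-\mathbb E_{j-1})g$. The first term contributes nothing, and the $j$th is bounded by $C2^{-j}\|\nabla g\|_\infty$. ∎

**Lemma 4.2.** *There is a scalar function $\Psi\approx\delta^m$ on $\Omega$, with $|\nabla^j\Psi|\lesssim\delta^{m-j}$ for $j\le m$, such that $o_Q=[\nabla^m\Psi-e_Q]_{Q^*}$ is Carleson. Here $e_Q=\operatorname{avg}_{T(Q^*)}\nabla^m\Psi$.*

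*Proof.* Let $\varphi_k$ be an even mollification of $\varphi$ at scale $c2^k$, with $c$ small. Put
$$\rho=t-\sum_{k\in\mathbb Z}(\zeta_{2^k}-\zeta_{2^{k+1}})\varphi_k,\qquad\Psi=\rho^m .$$
Then $|\rho-\delta|\le\delta/2$ and $|\nabla\rho|\lesssim1$. The mollifier preserves affine functions. So, if $Q'$ is dyadic, $x\in Q'$ and $\ell(Q')\le\delta<2\ell(Q')$, then $|\nabla^i\rho|\lesssim\delta^{1-i}\beta(3Q')$ for $2\le i\le m+1$. This gives the pointwise bounds on $\Psi$, and also $\delta|\nabla^{m+1}\Psi|\lesssim\beta(3Q')$.

The weighted Poincaré inequality on a cube, transported to $T(Q^*)$ by flattening, gives $o_Q\lesssim[\delta\nabla^{m+1}\Psi]_{Q^*}$. Hence
$$o_Q^2|Q|\lesssim\sum_{Q'\subset CQ}\frac{\ell(Q')}{\ell(Q)}\,\beta(3Q')^2|Q'| .$$
Sum over $Q$ and apply Dorronsoro's theorem. ∎

There are finitely many dyadic grids such that each $Q^*$ lies in a cube $P=P(Q)$ of one of them, with $\ell(P)\lesssim\ell(Q)$. On the standard grid, the family
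$$\alpha_Q=\gamma_{P(Q)}+o_Q+\beta(Q^*)$$
is therefore Carleson.

**Lemma 4.3.** *For each dyadic $Q$ and $c\in\mathbb C^N$ there is a null solution $V_Qc$ in $T(Q^*)$ with*
$$\ell(Q)^{-1}[\nabla^{m-1}(V_Qc-\Psi c)]_{Q^*}+[A\nabla^mV_Qc-G_P(e_Qc)]_{Q^*}\lesssim\alpha_Q|c|.$$

*Proof.* Let $\ell(Q)=1$. The function $V^0=\Psi c+(\chi_P-B_P)(e_Qc)$ has zero data and satisfies this estimate. By (4.1), $E(V^0,\cdot)$ has norm $\lesssim\alpha_Q|c|$ on $H^m_0(T(Q^*))$. Subtract from $V^0$ the element of that space given by the Lax–Milgram lemma. ∎

**Lemma 4.4.** *There is $C_0$ with the following property. For each $\theta=2^{-k}\le1/K$ there is $\alpha_*(\theta)>0$ such that, if $S$ is dyadic with $\alpha_S\le\alpha_*(\theta)$, $z$ is a null solution in $T(8S)$, and $Q\subset S$ is dyadic with $\ell(Q)=\theta\ell(S)$, then*
$$[\nabla^{m-1}z]_{Q^*}\le C_0\,\ell(Q)[\nabla^mz]_{8S},\qquad \min_{c\in\mathbb C^N}[\nabla^{m-1}(z-\Psi c)]_{Q^*}\le C_0\,\theta\,\ell(Q)[\nabla^mz]_{8S}.$$

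*Proof.* Fix $\theta$, and suppose the conclusion fails for a sequence $A_j,\varphi_j,z_j$ with $\alpha_S\to0$. Normalize so that $S=[0,1)^n$, $\varphi_j(0)=0$ and $[\nabla^mz_j]_{8S}=1$. In this proof, $\chi_j,G_j,\bar A_j,\Psi_j$ denote the objects attached to $P(S)$ for the $j$th problem. Extend $z_j$ and $\Psi_j$ by zero below the graph.

Along a subsequence, $Q$ is fixed and the following hold.

- $\varphi_j$ tends uniformly on $S^*$ to an affine function $l$.
- $z_j\rightharpoonup z$ in $H^m$ and $A_j\nabla^mz_j\rightharpoonup F$ in $L^2$, on $\{x\in8S,\ t<l(x)+7\}$.
- $\bar A_j\to\bar A$. On $S^*$, $\chi_j\rightharpoonup0$ in $H^m$ and $G_j\rightharpoonup\bar A$ in $L^2$, by Lemma 4.1.
- $\Psi_j$ converges in $C^{m-1}$ on the same region as $z_j$. Above the hyperplane $t=l$, the limit is a polynomial of degree at most $m$ comparable to $(t-l)^m$. So it is a positive multiple of $(t-l)^m$.

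We use the div–curl lemma in this form. If $F_j\rightharpoonup F$ in $L^2$, each $F_j$ annihilates $\nabla^m$ of test functions, and $g_j\rightharpoonup g$ in $H^m$, then $\langle F_j,\nabla^mg_j\rangle\to\langle F,\nabla^mg\rangle$ as distributions. To see this, test $F_j$ against $\phi g_j$ and use strong convergence of the lower derivatives.

Apply it in two ways to
$$\langle A_j\nabla^mz_j,\ e+\nabla^m\chi_je\rangle=\langle\nabla^mz_j,G_je\rangle .$$
We obtain $F=\bar A\nabla^mz$ above the hyperplane. The lemma also gives $\langle G_je,e'+\nabla^m\chi_je'\rangle\to\langle\bar Ae,e'\rangle$. Apply (1.1) to $\phi+\chi_j\nabla^m\phi$, where $\phi\in C_c^\infty(S\times\mathbb R)$, and pass to the limit. This shows that $\bar A$ satisfies the Gårding inequality with constant $\lambda$.

Thus $z$ solves a strongly elliptic constant coefficient system, with zero data on a hyperplane. By classical boundary regularity, its derivatives of order at most $m+1$ are bounded on the limiting box $T(4S)$, independently of $\theta$. At the boundary point above the centre of $Q$, its Taylor polynomial of degree $m$ has the form $c(t-l)^m$. So both inequalities hold strictly in the limit, with a constant $C_0$ independent of $\theta$. Since $z_j\to z$ in $H^{m-1}$, they hold for large $j$, a contradiction. ∎

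## 5. From Neumann bounds to maximal estimates

In Sections 5 and 6 we assume that $A$ and $\varphi$ are smooth. Solutions with smooth data are then smooth up to the graph. No constant will depend on this assumption.

Let $\mathcal C_1$ be the class of all functions smooth up to the graph. Let $\mathcal C_0$ be the subclass whose derivatives of order at most $m-2$ vanish on the graph. Both classes are stable under multiplication by smooth cutoffs. For $2\le r<\infty$, we say that a class $\mathcal C$ has *property $(P_r)$* if
$$|E(v,\Phi)|\lesssim|Q|\,[\nabla^mv]_{2Q}\big(\operatorname{avg}_Q|\operatorname{Tr}\Phi|^r\big)^{1/r}\tag{$P_r$}$$
for every cube $Q$, every null solution $v$ in $T(2Q)$, and every $\Phi\in\mathcal C$ supported in $T(Q)$.

Letting $s\to0$ in Lemma 3.2 gives
$$\operatorname{avg}_Q|\nabla^mv(x,\varphi(x))|^2\lesssim[\nabla^mv]_{2Q}^2 .\tag{5.1}$$
For $\Phi\in\mathcal C_0$, integrate by parts $m$ times in $E(v,\Phi)$. Only the first integration leaves a boundary term, and this term is bounded by $C\int_Q|\nabla^mv||\operatorname{Tr}\Phi|\,dx$. Hence **$\mathcal C_0$ has property $(P_2)$.**

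**Lemma 5.1.** *There is $\sigma=\sigma(m,n)\in(0,1)$ such that, if $\mathcal C$ has property $(P_r)$ and $\Phi\in\mathcal C$ is supported in $T(Q)$, then*
$$[\nabla^{m-1}u_\Phi]_{Q,\sigma}\lesssim\big(\operatorname{avg}_Q|\operatorname{Tr}\Phi|^r\big)^{1/r}.$$

*Proof.* Let $\ell(Q)=1$ and $\|\operatorname{Tr}\Phi\|_r\le1$. By Poincaré's inequality in $x$, the boundary values of the lower derivatives of $\Phi$ also have $L^r$ norm $\lesssim1$.

Let $0<s<1$, and let $F$ be supported in $T(Q)\cap\{\delta>s\}$ with $\|F\|_2=1$. By (2.1), there is $v\in\dot H_0^m$ of norm $\lesssim1$ with $E(v,\phi)=\int\langle F,\nabla^{m-1}\phi\rangle$ for all $\phi\in\dot H^m_0$. Put $\Phi'=(1-\zeta_{s/4})\Phi$. Since $E(v,u_\Phi)=0$,
$$\int\langle F,\nabla^{m-1}u_\Phi\rangle=E(v,u_\Phi-\Phi')=-E(v,\Phi').$$
A partition of unity in $x$ splits $\Phi'$ into $O(s^{-n})$ pieces in $\mathcal C$. Each is supported in a box $T(Q')$ with $\ell(Q')=s/2$, and its trace has $L^r$ norm $\lesssim s^{1-m}$. The function $v$ is a null solution in each $T(2Q')$. So $(P_r)$ gives
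$$\|\nabla^{m-1}u_\Phi\|_{L^2(T(Q)\cap\{\delta>s\})}\lesssim s^{-n-m}.$$
Hölder's inequality on dyadic layers bounds $\int_{T(Q)}|\nabla^{m-1}u_\Phi|^\sigma$ by $C\sum_{j\ge0}2^{-j(1-\sigma/2)+j\sigma(n+m)}$. This converges for small $\sigma$. ∎

Fix this $\sigma$, and let $\mathcal M$ be the Hardy–Littlewood maximal operator.

**Proposition 5.2.** *Suppose $\mathcal C$ has property $(P_r)$, and let $1<q<p_n$. Let $R$ be dyadic, and let $w\in\mathcal C$ be a solution in $T(2R^*)$. For dyadic $Q\subset R$, put $b_Q=[\nabla^{m-1}w]_{Q^*,\sigma}$. Then*
$$\|b^*\|_{L^q(R)}\lesssim|R|^{1/q}\,b_R+\big\|\mathcal M(1_{R^*}|\operatorname{Tr}w|^r)^{1/r}\big\|_{L^q(R)} .$$

*Proof.* **One step.** Let $S\subset R$ be dyadic, rescale to $\ell(S)=1$, and put $\mu_S=(\operatorname{avg}_{S^*}|\operatorname{Tr}w|^r)^{1/r}$. Subtract from $w$ a polynomial of degree at most $m-2$, so that the boundary values of $\nabla^jw$ have mean zero on $S^*$ for all $j\le m-2$. For $\mathcal C_0$, this polynomial is zero.

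Let $\Phi=\eta w$, where $\eta=1$ on $T(16S)$ and $\eta$ is supported in $T(32S)$. By Poincaré's inequality, $\|\operatorname{Tr}\Phi\|_r\lesssim\mu_S$. The function $z=w-u_\Phi$ is a null solution in $T(16S)$. Lemmas 5.1 and 3.1 give
$$[\nabla^{m-1}u_\Phi]_{32S,\sigma}\lesssim\mu_S,\qquad[\nabla^mz]_{8S}\lesssim b_S+\mu_S .$$

Let $\theta=2^{-k}\le1/K$, and call the dyadic cubes $Q\subset S$ of side $\theta$ the *children* of $S$. Define
$$Y_Q=2^{1/\sigma}[\nabla^{m-1}z]_{Q^*}/(b_S+\mu_S),$$
with $0/0=0$. The quasi-triangle inequality gives
$$b_Q\le C_\theta\,\mu_S+Y_Qb_S .\tag{5.2}$$
By (2.1) and Lemma 3.2,
$$\sum_Q\theta^n[\nabla^{m-1}z]_{Q^*}^2\lesssim\theta\int_{T(2S)\cap\{\delta<K\theta\}}|\nabla^mz|^2\lesssim\theta^2[\nabla^mz]_{8S}^2 .$$
So $\sum_Q\theta^nY_Q^2\lesssim\theta^2$. It follows that $(\sum_Q\theta^nY_Q^q)^{1/q}$ is $\lesssim\theta$ if $q\le2$, and $\lesssim\theta^{1-n/2+n/q}$ if $q>2$. The last exponent is positive because $q<p_n$.

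Call $S$ *good* if $\alpha_S\le\alpha_*(\theta)$, and *bad* otherwise. If $S$ is good, Lemma 4.4 gives $Y_Q\lesssim\theta$ for every child. These implied constants do not depend on $\theta$. We can therefore fix $\theta$ so that
$$\sum_{Q\text{ child of }S}|Q|\,Y_Q^q\le2^{-q}|S|\ \text{ for every }S,\qquad Y_Q\le\tfrac12\ \text{ if $S$ is good}.\tag{5.3}$$

**Iteration.** It suffices to consider the cubes of side $\theta^j\ell(R)$, since every other $b_Q$ is bounded by a constant times the value at its nearest such ancestor. On this tree put
$$\nu_Q=\max\Big\{b_R,\ C_\theta\max_{Q\subset S\subset R}\mu_S\Big\},\qquad d_Q=(b_Q-2\nu_Q)_+ .$$
Then $d_R=0$. If $Q$ is a child of $S$, then $\nu_Q\ge\nu_S$, so (5.2) gives $b_Q-2\nu_Q\le Y_Qd_S+(2Y_Q-1)\nu_S$. Hence
$$d_Q\le Y_Q\big(d_S+2\nu_S1_{\{S\text{ bad}\}}\big).$$
Take the norm $(\sum|Q||\cdot|^q)^{1/q}$ over finitely many generations, use (5.3), and absorb the first term. Letting the number of generations increase, we get
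$$\sum_Q|Q|d_Q^q\le2^q\sum_{S\text{ bad}}|S|\nu_S^q\lesssim\sum_S\alpha_S^2\nu_S^q|S|\lesssim\|\nu^*\|_q^q$$
by (2.3). Since $b^*\le2\nu^*+d^*$, the proposition follows. ∎

## 6. The full Neumann data of a null solution

Let $R$ be dyadic and let $v$ be a null solution in $T(2R^*)$. For dyadic $Q\subset R$, put
$$a_Q=[\nabla^mv]_{Q^*},\qquad\varepsilon_Q=\ell(Q)^{-1}\min_c[\nabla^{m-1}(v-\Psi c)]_{Q^*},\qquad s_Q=\varepsilon_Q+\alpha_Qa_Q .$$
Let $c_Q$ be the minimizer. By (2.1) and $\Psi\approx\delta^m$, we have $\varepsilon_Q+|c_Q|\lesssim a_Q$. By Lemmas 3.1 and 4.3, the null solution $z_Q=v-V_Qc_Q$ satisfies
$$[\nabla^mz_Q]_{\frac12Q^*}\lesssim s_Q .\tag{6.1}$$

**Proposition 6.1.** *For $1<q<2$,*
$$\Big\|\Big(\sum_{Q\subset R}s_Q^21_Q\Big)^{1/2}\Big\|_q\lesssim\|a^*\|_q\lesssim|R|^{1/q}[\nabla^mv]_{2R^*}.$$

*Proof.* The function $w=\partial_tv$ is a solution and belongs to $\mathcal C_0$. Apply Proposition 5.2 with $r=2$. Since $q<2$, the weak $(1,1)$ bound for $\mathcal M$ and (5.1) give $\|b^*\|_q\lesssim|R|^{1/q}[\nabla^mv]_{2R^*}$.

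If $S$ is the dyadic grandparent of $Q$, then $2Q^*\subset S^*$, and Lemma 3.1 gives $a_Q\lesssim b_S$. For the top two generations, $a_Q\lesssim a_R$. This proves the second inequality.

For the first, let $Q\subset S\subset R$ with $\ell(Q)=\theta\ell(S)$, for a new parameter $\theta$. Suppose $\alpha_S\le\alpha_*(\theta)$. Write
$$v-\Psi(c_S+c)=(z_S-\Psi c)+(V_Sc_S-\Psi c_S).$$
Lemmas 4.4 and 4.3, together with (6.1), give $\varepsilon_Q\le C\theta s_S+C_\theta\alpha_Sa_S$. Fix $\theta$ with $C\theta\le\frac12$. If instead $\alpha_S>\alpha_*(\theta)$, then $\varepsilon_Q\lesssim a_S\lesssim\alpha_Sa_S$. In both cases,
$$\varepsilon_Q\le\tfrac12\varepsilon_S+C\alpha_Sa_S .$$
Summing squares over the cubes that contain a given point, we get
$$\sum_Q\varepsilon_Q^21_Q\lesssim a_R^21_R+\sum_Q\alpha_Q^2a_Q^21_Q .$$
Now apply (2.3). ∎

**Lemma 6.2.** *Let $Q\subset R$, let $\psi$ be one of the wavelets, and let $\pi(t)$ be a $\mathbb C^N$-valued polynomial of degree less than $m$. Put*
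$$\Theta=(1-\zeta_{\ell(Q)})\,\psi_Q(x)\,\pi(t),\qquad|\pi|_Q=\sum_{j<m}\ell(Q)^{j+1-m}|\pi^{(j)}(t_Q)| .$$
*Then $|E(v,\Theta)|\lesssim|Q|\,s_Q\,|\pi|_Q$.*

*Proof.* Assume $\ell(Q)=|\pi|_Q=1$. In $\Omega$, the derivatives of $\Theta$ up to order $m+1$ are bounded. With $e=e_Qc_Q$ and $P=P(Q)$, write
$$A\nabla^mv=A\nabla^mz_Q+(A\nabla^mV_Qc_Q-G_Pe)+(G_P-\bar A_P)e+\bar A_Pe,$$
and pair each term with $\nabla^m\Theta$. The first two terms contribute $O(s_Q)$, by (6.1) and Lemma 4.3. So does the third, by Lemma 4.1(3) applied to the Lipschitz function $x\mapsto\int_{\varphi(x)}^\infty\nabla^m\Theta\,dt$.

For the last term, let $\Pi'=\pi$. For $|\gamma|+j=m$, integration by parts gives
$$\int_\Omega\partial_x^\gamma\partial_t^j\Theta=-\int\partial^\gamma\psi_Q(x)\,\Pi^{(j)}(\varphi(x))\,dx .$$
By the vanishing moments of $\psi$, the right side is zero when $\varphi$ is replaced by an affine function. Hence it is $O(\beta(Q^*))$, and the last term contributes $O(\alpha_Qa_Q)$. ∎

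**Proposition 6.3.** *The class $\mathcal C_1$ has property $(P_r)$ for every $r>2$.*

*Proof.* By translation and dilation, assume that the cube in $(P_r)$ is $Q_0=[0,1)^n$. Normalize $[\nabla^mv]_{2Q_0}\le1$ and $\|\operatorname{Tr}\Phi\|_r\le1$.

**Decomposition.** Define the vertical Taylor polynomials
$$J_k[U](x,t)=\sum_{i\le k}\partial_t^iU(x,\varphi(x))\,\frac{(t-\varphi(x))^i}{i!}.$$
The function $H=J_{m-1}[\Phi]$ has the same Dirichlet data as $\Phi$. It is a polynomial in $t$ with coefficients in $C_c^\infty(\mathbb R^n)$, supported in $\overline{Q_0}$. Expand these coefficients in wavelets, starting at a fixed dyadic scale $\ell_0\le1/(4K)$. The expansions converge in $H^m(\mathbb R^n)$ [Me]. Only boundedly many cubes $R$ of side $\ell_0$ have $R^*\cap Q_0\ne\emptyset$, and they satisfy $2R^*\subset2Q_0$.

Suppressing the index of the wavelet type, the wavelet terms are $\psi_Q\pi_Q$, where
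$$\pi_Q(t)=|Q|^{-1}\int\psi_Q(x)H(x,t)\,dx .$$
Since $v$ is a solution, $E(v,\Phi)=E(v,(1-\zeta_{\ell_0})H)$. For the same reason we may replace $\zeta_{\ell_0}$ by $\zeta_{\ell(Q)}$ in the term indexed by $Q$.

The finitely many scaling function terms contribute $O(1)$, because the boundary values of $\nabla^i\Phi$, $i<m$, have $L^r$ norm $\lesssim1$. By Lemma 6.2, the remaining terms contribute at most
$$C\sum_Q|Q|\,s_Q|\pi_Q|_Q\le C\Big\|\Big(\sum_Qs_Q^21_Q\Big)^{1/2}\Big\|_{r'}\Big\|\Big(\sum_Q|\pi_Q|_Q^21_Q\Big)^{1/2}\Big\|_r .$$
Since $r'<2$, Proposition 6.1 bounds the first factor. It remains to bound the second.

**The square function of the data.** Write $\ell=\ell(Q)$. The terms of $|\pi_Q|_Q$ are the moduli of
$$\ell^{-k}|Q|^{-1}\int\psi_Q(x)J_k[U](x,t_Q)\,dx,\qquad0\le k<m,\tag{6.2}$$
where $U$ is a derivative of $\Phi$ of order $m-1-k$. The function $g=\partial_t^kU(x,\varphi(x))$ is a component of $\operatorname{Tr}\Phi$. For $k\ge1$,
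$$J_k[U]=J_{k-1}[U]+g\,\frac{(t-\varphi)^k}{k!},\qquad\partial_{x_i}J_{k-1}[U]=J_{k-1}[\partial_{x_i}U]+g\,\partial_{x_i}\varphi\,\frac{(t-\varphi)^{k-1}}{(k-1)!}.$$
Choose a variable $x_i$ in which $\psi$ has a wavelet factor. Integrate by parts in that variable, using compactly supported primitives of $\psi$. By induction on $k$, (6.2) is a finite sum of terms
$$|Q|^{-1}\int\tilde\psi_Q(x)\Big(\frac{t_Q-\varphi(x)}{\ell}\Big)^j\tilde g(x)\,dx,\qquad j<m .$$
Here $\tilde\psi$ and $\tilde g$ do not depend on $Q$, $|\tilde g|\lesssim|\operatorname{Tr}\Phi|$, and $\tilde\psi\in C_c^1$ has vanishing moments up to order $m$.

Replace $\varphi$ in the power by its best affine approximation on $Q^*$. The error is $\lesssim\beta(Q^*)(\operatorname{avg}_{Q^*}|\tilde g|^2)^{1/2}$. By (2.3), the square function of these errors has $L^r$ norm $\lesssim\|\mathcal M(|\tilde g|^2)^{1/2}\|_r\lesssim1$, since $r>2$.

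What remains is a combination, with bounded coefficients, of the numbers $|Q|^{-1}\int(x^\gamma\tilde\psi)_Q\,\tilde g$ with $|\gamma|<m$. Each $x^\gamma\tilde\psi$ lies in $C_c^1$ and has mean zero. The Littlewood–Paley inequality bounds the corresponding square function in $L^r$ by $C\|\tilde g\|_r$. ∎

## 7. Proof of Theorem 1

**The estimate.** First let $A$ and $\varphi$ be smooth, and choose $2<r<p$. By Proposition 6.3, we may apply Proposition 5.2 to $w=u_\Phi$ with $q=p$. Let $R$ run over the $2^n$ dyadic cubes of side $2^k$ with a vertex at the origin. For large $k$, $\Phi$ is supported in $T(R^*)$, and Lemma 5.1 gives
$$|R|^{1/p}b_R\lesssim|R|^{1/p-1/r}\|\operatorname{Tr}\Phi\|_r\to0 .$$
Hence $\|b^*\|_p\lesssim\|\operatorname{Tr}\Phi\|_p$, where the supremum is now over all dyadic cubes. By (2.2), $\widetilde N(\nabla^{m-1}u_\Phi)\lesssim b^*$. This proves (1.3) in the smooth case.

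In general, mollify $A$ with a nonnegative kernel, which preserves (1.1). Approximate $\varphi$ uniformly from above by smooth functions with the same Lipschitz bound. Let $u_i$ be the corresponding solutions, extended by $\Phi$ to $\Omega$. Then $u_i-\Phi$ is bounded in $\dot H_0^m$. The coefficients converge boundedly almost everywhere, so every weak limit solves $Lu=0$. Thus $u_i\to u_\Phi$ locally in $H^{m-1}$, and Fatou's lemma gives (1.3).

**Existence.** By (2.1), $G=\nabla^{m-1}(u_\Phi-\Phi)$ satisfies $G/\delta\in L^2(\Omega)$. By Fubini's theorem,
$$\int_{|y-x|<\delta(y,t)}|G|^2\delta^{-n-2}\,dy\,dt<\infty\quad\text{for a.e. }x .$$
So $u_\Phi$ satisfies (1.2) with $f=\operatorname{Tr}\Phi$.

For general $f\in WA^p$, take $\operatorname{Tr}\Phi_i\to f$ in $L^p$. By (1.3) and (2.2), $u_{\Phi_i}$ converges in $H^m_{loc}$, modulo polynomials of degree at most $m-2$, to a solution $u$. Moreover $\widetilde N(\nabla^{m-1}(u-u_{\Phi_i}))\to0$ in $L^p$. The estimate and (1.2) pass to the limit.

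**Uniqueness.** We prove a slightly stronger statement, needed in Section 8.

**Lemma 7.1.** *Let $2<p<p_n$ and $Lu=0$ in $\Omega$. Suppose $\widetilde N(\nabla^{m-1}u)\in L^2+L^p$, and the limit in (1.2) holds with $f=0$. Then $\nabla^{m-1}u=0$.*

*Proof.* By dominated convergence and Fubini's theorem, for every cube $Q$,
$$\|\nabla^ju\|_{L^2(T(Q)\cap\{\delta<s\})}=o(s^{m-j-1/2})\qquad(s\to0)\tag{7.1}$$
when $j=m-1$. If $m\ge2$, the $x$-gradient of $\nabla^{m-2}u(x,\varphi(x)+s)$ therefore tends to zero in $L^2(Q)$ along a sequence $s\to0$. So the trace of $\nabla^{m-2}u$ is constant. Subtract a polynomial to make it zero. Vertical integration then gives (7.1) for $j=m-2$. Repeating this, we may assume (7.1) for all $j<m$. By (2.2), also $\delta\nabla^mu\in L^2(T(Q))$.

Let $\eta\in C_c^\infty(\mathbb R^{n+1})$ be real. For $\phi\in C_c^\infty(\Omega)$, we have $E(\eta u,\phi)=E(\eta u,\phi)-E(u,\eta\phi)$. The top order terms cancel, so by (2.1) this functional is bounded on $\dot H^m_0$. Choose $U\in\dot H^m_0$ such that $z=\eta u-U$ solves $Lz=0$. Then $\nabla^mz\in L^2(\{\delta>s\})$ for every $s>0$. By (7.1), (2.1) and (2.2),
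$$\|\nabla^jz\|_{L^2(s<\delta<2s)}=o(s^{m-j-1/2})\qquad(j\le m).$$

Given $F\in C_c^\infty(\Omega)$, let $v\in\dot H_0^m$ solve $Lv=F$. Summing Lemma 3.2 over a grid of small cubes and integrating vertically gives
$$\|\nabla^iv\|_{L^2(\delta<2s)}=O(s^{m-i+1/2})\qquad(i\le m).$$
For small $s$, we have $\int\langle F,z\rangle=E(v,\zeta_sz)-E(\zeta_sv,z)$, the last term being zero. The top order terms cancel again, so
$$\Big|\int\langle F,z\rangle\Big|\lesssim\sum_{i,j\le m}s^{i+j-2m}\int_{s<\delta<2s}|\nabla^iv||\nabla^jz|=o(1).$$
Hence $z=0$, and $u$ is a null solution in every box.

For a fixed cube $Q$ and $k\to\infty$, Lemmas 3.2 and 3.1 now give
$$\int_{T(Q)}|\nabla^mu|^2\le C_Q\,k^{n-2}[\nabla^{m-1}u]_{4kQ}^2\le C_Q\,k^{n-2}\operatorname{avg}_{12kQ}\widetilde N(\nabla^{m-1}u)^2=O(k^{n-2-2n/p}).$$
The exponent is negative because $p<p_n$. So $\nabla^mu=0$, and since $u$ has zero data, $u=0$. ∎

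This completes the proof of Theorem 1.

## 8. Proof of Theorem 2

We construct a homogeneous solution in the half-plane whose derivatives of order at most $m$ all vanish on the boundary away from the origin, and whose $m$th derivatives have size $|(x,t)|^{-1/2}$.

### 8.1. An algebraic lemma

Let $a=\frac12+i\kappa$ with $\kappa>0$. Complex powers use the principal branch. For a polynomial $g$, let $\bar g$ be the polynomial with conjugate coefficients.

Take distinct $r_1,\dots,r_m>0$, numbers $y_1,\dots,y_m>0$, and $\epsilon>0$. For $\omega\in\{\pm1\}^m$, put
$$q_\omega(\xi)=\prod_{j=1}^m(\xi+r_j-i\epsilon\omega_jy_j),\qquad \mathsf P=q_\omega\bar q_\omega .$$
The polynomial $\mathsf P$ does not depend on $\omega$, and has $2m$ simple nonreal roots. By the residue theorem,
$$\sum_{\mathsf P(\xi)=0}\frac{\xi^k}{\mathsf P'(\xi)}=0\quad(0\le k\le2m-2),\qquad\sum_{\mathsf P(\xi)=0}\frac{\xi^{-1}}{\mathsf P'(\xi)}=-\frac1{\mathsf P(0)} .\tag{8.1}$$
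Let $\mathcal P$ be the space of polynomials of degree less than $m$. Let $I_\omega\in\mathcal P$ interpolate $\xi^a$ at the roots of $q_\omega$. Define a functional on $\mathcal P$ by
$$\mathcal L(g)=\sum_{\mathsf P(\xi)=0}\frac{\xi^ag(\xi)}{\mathsf P'(\xi)} .$$

**Lemma 8.1.** *If $m\ge2$, the parameters can be chosen so that:*

1. *$\mathcal L$ vanishes on the odd polynomials in $\mathcal P$.*
2. *There are weights $\tau_\omega>0$ for which $\sum_\omega\tau_\omega I_\omega$ is odd.*

*Proof.* **An identity.** For roots $\xi$ of $q_\omega$, put $b_\xi=\xi^a/q_\omega'(\xi)$. Since $a+\bar a=1$, Lagrange's formula gives
$$\mathcal L(\bar I_\omega)=\sum_{\bar q_\omega(\xi)=0}\frac{\xi}{\mathsf P'(\xi)}+\sum_{q_\omega(\xi)=q_\omega(\xi')=0}\frac{b_\xi\,\overline{b_{\xi'}}}{\xi-\overline{\xi'}} .$$
Exchanging $\xi$ and $\xi'$ shows that the second sum is purely imaginary. Twice the real part of the first sum is the sum in (8.1) with $k=1$, which vanishes because $m\ge2$. Thus
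$$\operatorname{Re}\mathcal L(\bar I_\omega)=0\quad\text{for every }\omega.\tag{8.2}$$

**The limit $\epsilon\to0$.** We have $(-r\pm i\epsilon y)^a=\pm ie^{\mp\pi\kappa}(r\mp i\epsilon y)^a$. So $\epsilon\mathcal L$ and $I_\omega$ extend smoothly to $\epsilon=0$, where they are given by
$$\mathcal L_0(g)=\sum_jw_j\,g(-r_j),\quad w_j=\frac{\cosh(\pi\kappa)\,r_j^a}{y_j\prod_{k\ne j}(r_k-r_j)^2},\qquad I_\omega(-r_j)=i\omega_je^{-\pi\kappa\omega_j}r_j^a .\tag{8.3}$$
Every functional on $\mathcal P$ has the form $g\mapsto\sum_jw_j'g(-r_j)$. By divided differences at the nodes $r_j^2$ and a dimension count, it vanishes on odd polynomials exactly when
$$w_j'=\frac{B(r_j^2)}{r_j\prod_{k\ne j}(r_j^2-r_k^2)}\quad\text{for a polynomial $B$ of degree at most } D=\Big\lfloor\frac{m-1}2\Big\rfloor .\tag{8.4}$$

**Condition (1).** We first arrange that $w$ is given by (8.4) with $B_0(s)=(s+i)^D$. For $r$ near $(1,2,\dots,m)$, the denominators in (8.4) have fixed signs. Matching arguments requires $\kappa\log r_j-D\arg(r_j^2+i)$ to take a prescribed value modulo $2\pi$. For large $\kappa$, the intermediate value theorem gives solutions $r_j=j+O(1/\kappa)$. Then choose $y_j$ to match the moduli.

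Use $(\log|w_j|,\ \kappa\log r_j)$ as coordinates in place of $(y_j,r_j)$. The partial derivatives of the vector $(\sum_jw_jr_j^k)_{k<m,\ k\text{ odd}}$ are
$$(w_jr_j^k)_k\qquad\text{and}\qquad\big((i+k/\kappa)\,w_jr_j^k\big)_k .$$
For large $\kappa$, these span $\mathbb C^{\lfloor m/2\rfloor}$ over $\mathbb R$, by Vandermonde's determinant. Fix such a $\kappa$. The implicit function theorem gives parameters $r(\epsilon),y(\epsilon)$, tending to the chosen ones, for which (1) holds for all small $\epsilon>0$.

**Condition (2).** Suppose (2) fails along a sequence $\epsilon\to0$. Stiemke's lemma says that, for finitely many vectors in a real vector space, either some combination with strictly positive coefficients vanishes, or some linear functional is nonnegative on all of them and positive on at least one.

Apply it to the even parts of the $\bar I_\omega$. We obtain complex linear functionals $\mathcal K_\epsilon$ on $\mathcal P$ that vanish on odd polynomials and satisfy $\operatorname{Re}\mathcal K_\epsilon(\bar I_\omega)\ge0$, with at least one strict inequality. By (1) and (8.2), subtracting a real multiple of $\epsilon\mathcal L$ preserves these properties. So we may assume that $\mathcal K_\epsilon$ is a unit vector orthogonal to $\epsilon\mathcal L$, for a fixed real inner product.

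A limit point $\mathcal K$ is a unit vector orthogonal to $\mathcal L_0$. Its weights $w'$ satisfy (8.4) for some $B$. By (8.3),
$$\sum_j\omega_je^{-\pi\kappa\omega_j}\operatorname{Im}\big(w_j'\,\overline{r_j^a}\big)\ge0\quad\text{for every }\omega .$$
Choosing the signs $\omega_j$ shows that every imaginary part vanishes. So $w_j'/w_j=B(r_j^2)/B_0(r_j^2)$ is real for each $j$.

The polynomial $B\bar B_0-\bar BB_0$ thus has $m$ roots and degree at most $2D<m$, so it is zero. Since $B_0$ and $\bar B_0$ are coprime, $B$ is a real multiple of $B_0$. Then $\mathcal K$ is a real multiple of $\mathcal L_0$, a contradiction. ∎

### 8.2. The operator and the singular solution

Let $n=1$, and fix parameters as in Lemma 8.1. For $q=\sum_{k\le m}q_k\xi^k$, put $q(\partial)=\sum q_k\partial_x^k\partial_t^{m-k}$. On $\{x>0\}$, define $A$ by
$$\langle A\nabla^mu,\nabla^m\phi\rangle=\sum_\omega\tau_\omega\ \bar q_\omega(\partial)u\ \ \overline{\bar q_\omega(\partial)\phi} .$$
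Define $A$ on $\{x<0\}$ so that the form is invariant under $x\mapsto-x$. Each pair $\xi+r_j\pm i\epsilon y_j$ spans the linear polynomials, so the $\bar q_\omega$ span all polynomials of degree at most $m$. Hence $A$ is self-adjoint and positive definite.

Define
$$u(x,t)=\sum_{\mathsf P(\xi)=0}\frac{\xi^a}{\mathsf P'(\xi)}\,(t+\xi|x|)^{m-a}.$$
This function is even in $x$, homogeneous of degree $m-a$, and smooth on each closed quadrant away from the origin. The derivative $\partial_x^ku(0+,t)$ is a multiple of $\mathcal L(\xi^k)$ for $k<m$. So Lemma 8.1(1) gives $u\in C^{m-1,1}_{loc}(\mathbb R^2_+)$.

**The function $u$ is a solution.** By symmetry, it suffices to test against even $\phi\in C_c^\infty(\mathbb R^2_+)$. For $x>0$,
$$\bar q_\omega(\partial)u=c\sum_{q_\omega(\xi)=0}b_\xi\,(t+\xi x)^{-a},\qquad c=(m-a)\cdots(1-a).$$
For each root $\xi$, factor $\partial_x-\xi\partial_t$ out of $q_\omega(\partial)\bar\phi$ and integrate by parts once. This operator annihilates $(t+\xi x)^{-a}$, so only a term on $x=0$ remains. Lagrange's formula gives
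$$\iint_{x>0}\bar q_\omega(\partial)u\ \,q_\omega(\partial)\bar\phi=-c\int_0^\infty t^{-a}\sum_{k<m}I_{\omega,k}\,\partial_x^k\partial_t^{m-1-k}\bar\phi(0,t)\,dt,$$
where $I_{\omega,k}$ are the coefficients of $I_\omega$. Sum with the weights $\tau_\omega$. The terms with even $k$ cancel by Lemma 8.1(2). Those with odd $k$ vanish because $\phi$ is even. Hence $Lu=0$.

**Boundary values.** For $x\ne0$, $\partial_t^ku(x,0)$ is a nonzero constant times $|x|^{m-a-k}\sum_\xi\xi^{m-k}/\mathsf P'(\xi)$. Since $m\le2m-2$, (8.1) shows that this vanishes for $0\le k\le m$, and does not vanish for $k=m+1$. With $X=(x,t)$ and $j\le m$, homogeneity gives
$$|\nabla^ju|\lesssim t^{m+1-j}|X|^{-3/2},\qquad|\nabla^j\partial_tu|\lesssim t^{m-j}|X|^{-3/2},\qquad|\nabla^m\partial_t^2u|\lesssim|X|^{-5/2}.\tag{8.5}$$
In each open quadrant, $\partial_t^mu$ and $\partial_t^{m+1}u$ are real analytic and not identically zero. Their moduli are homogeneous of degrees $-1/2$ and $-3/2$.

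### 8.3. Proof of (b)

Put $u_R(x,t)=u(x,t+1)-u(x,t+R)$. By (8.5), $\|\nabla^mu(\cdot,s)\|_2\le C$ for every $s>0$. This gives the uniform bound on slices.

By the mean value theorem, $|\nabla^mu_R|\le C_R(1+|X|)^{-3/2}$ and $|\nabla^m\partial_tu_R|\le C_R(1+|X|)^{-5/2}$. So the energy and both quantities in (b) are finite.

The term $u(x,t+R)$ contributes $O(R^{-1/2})$ to $\nabla^mu_R$ and $O(R^{-3/2})$ to $\nabla^m\partial_tu_R$. By homogeneity, each dyadic scale between $C$ and $R/C$ therefore contributes at least a fixed positive amount to each quantity in (b). This proves (b).

### 8.4. Proof of (a)

Write $x=(x_1,x')$. For $n\ge2$, use the form above in the variables $(x_1,t)$, and add $\partial^\alpha u\,\overline{\partial^\alpha\phi}$ for every multi-index $\alpha$ of order $m$ that involves $x'$. For $n=1$, omit $x'$ in what follows.

The function $U=\partial_tu(x_1,t+1)$ is a solution. By homogeneity,
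$$\widetilde N(\nabla^{m-1}U)(x)\gtrsim|x_1|^{-1/2}\quad\text{for large }|x_1| .\tag{8.6}$$
By (8.5), cutting off and mollifying $U$ gives $\Phi_i\in C_c^\infty(\mathbb R^2)$ such that $\Phi_i\to U$ in $H^m$ on bounded subsets of $\mathbb R^2_+$, and
$$\nabla^m\Phi_i\to\nabla^mU\ \text{ in }L^2(\mathbb R^2_+),\qquad|\operatorname{Tr}\Phi_i|\lesssim(1+|x_1|)^{-3/2}.$$

Take $\eta\in C_c^\infty(\mathbb R^{n-1})$ equal to $1$ on $B(0,2)$, and put $\tilde\Phi_i=\eta(x'/k_i)\Phi_i$. Fix $1\le p\le2$. If $k_i\to\infty$ fast enough, then
$$\|\operatorname{Tr}\tilde\Phi_i\|_p^p\lesssim k_i^{n-1},\qquad\|\nabla^m\tilde\Phi_i-\eta(x'/k_i)\nabla^mU\|_2^2=o(k_i^{n-1}).$$
The field $\eta(x'/k_i)A\nabla^mU$ annihilates $\nabla^m$ of test functions, as one sees for each fixed $x'$. Hence $\|\nabla^m(u_{\tilde\Phi_i}-\tilde\Phi_i)\|_2^2=o(k_i^{n-1})$.

Let $\widetilde N_T$ be the maximal function restricted to scales $1/T<s<T$. By (2.1) and Hölder's inequality, for fixed $T$,
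$$\int_{|x_1|<T,\ |x'|<k_i}\widetilde N_T\big(\nabla^{m-1}(u_{\tilde\Phi_i}-U)\big)^p=o(k_i^{n-1}).$$
If (1.3) held, we could divide by $k_i^{n-1}$ and let $i\to\infty$. This would give $\int_{-T}^T\widetilde N_T(\nabla^{m-1}U)^p\,dx_1\le C$, uniformly in $T$, contradicting (8.6).

Finally, suppose that every $f\in WA^2$ had a solution of (1.2) with $p=2$. By Lemma 7.1, the map $f\mapsto\nabla^{m-1}u$ would be well defined and linear. Its graph is closed for the norm $\|\widetilde N(\cdot)\|_2$, by the limiting argument in the existence proof. So the map would be bounded. By Theorem 1 and Lemma 7.1, it sends $\operatorname{Tr}\Phi$ to $\nabla^{m-1}u_\Phi$. This gives (1.3) with $p=2$, which we have just disproved. ∎
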